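\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{A Short Proof of the Hardness of Finding Induced Subgraphs in Graphs with Bounded Mim-Width}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Hardness for Bounded Mim-Width}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing~Graph algorithms}
\keywords{mim-width, NP-hardness, hereditary property, vertex deletion}
\nolinenumbers

\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\Prop}{\Pi}
\newcommand{\compProp}{\overline{\Pi}}
\newcommand{\mim}{\mathsf{mim}}

\begin{document}

\maketitle

\begin{abstract}
Otachi, Suzuki, and Tamura proved that, for every nontrivial hereditary property $\Prop$ containing all complete graphs, \textsc{Induced $\Prop$ Subgraph}, \textsc{$\Prop$ Vertex Deletion}, and their connected and dominating variants are NP-hard on graphs of bounded linear mim-width.
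Their proof invokes the reduction of Lewis and Yannakakis, whose gadget is selected by ordering graphs according to their components and cut vertices, and then builds a decomposition by induction.
We give a short proof that uses only the NP-hardness of \textsc{Vertex Cover}.
Our gadget is selected by minimizing two integers, with no reference to components or cut vertices, and every ordering of the vertices of the resulting graph has small mim-width.
The width is at most the number of vertices of any graph violating $\Prop$.
A brief additional argument recovers the hardness of \textsc{Clique}, \textsc{Induced Cluster Subgraph}, and related problems at linear mim-width~$2$.
\end{abstract}

\section{Introduction}

Mim-width, introduced by Vatshelle~\cite{Vatshelle12}, is bounded on several graph classes of unbounded clique-width, such as interval graphs and permutation graphs~\cite{BelmonteV13}.
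When a decomposition of constant mim-width is supplied, \textsc{Independent Set}, \textsc{Dominating Set}, and many other problems can be solved in polynomial time~\cite{BergougnouxDJ23,BuixuanTV13}.
\textsc{Clique} is an exception~\cite{Vatshelle12}.
Otachi, Suzuki, and Tamura~\cite{OtachiST24} explained this exception by a meta-theorem: for every nontrivial hereditary property $\Prop$ containing all complete graphs, finding a largest induced subgraph with property $\Prop$ is NP-hard on graphs of bounded linear mim-width.

By Ramsey's theorem and complementation, the meta-theorem implies the classical result of Lewis and Yannakakis~\cite{LewisY80} that vertex deletion to any nontrivial hereditary class is NP-hard.
A proof must therefore either quote a form of that result or establish it again.
The proof in~\cite{OtachiST24} quotes the correctness of the classical reduction and then analyzes the graphs it produces.
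This raises two questions:
\begin{itemize}
\item Can the reduction be set up so that its correctness takes only a few lines?
\item Can the width be bounded without constructing a special decomposition?
\end{itemize}

\subsection{Our contributions}

We answer both questions affirmatively by giving a self-contained proof of the meta-theorem~\cite[Theorem~5]{OtachiST24}, including all of its variants (\Cref{the:main}).

The main simplification concerns the choice of the gadget.
The classical proof assigns to each connected graph a sequence of component sizes, minimized over its cut vertices.
It assigns to each graph a sequence of such sequences, and takes a forbidden graph that is minimal in the resulting order.
Its correctness is verified by comparing these sequences for the components left by a deletion.
We instead list the rooted induced subgraphs of one forbidden graph by size, whether they are connected or not, and glue copies of them at the root.
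We record how far along the list we must go to violate the property, and how many copies of the last graph we need.
Deleting a vertex cover moves every edge gadget to an earlier place in the list, and this suffices for correctness.
Disconnected forbidden graphs need no separate treatment.

The width bound is a degree count that applies to every cut, so it requires no induction.
It shows that the constant in the meta-theorem can be taken to be the number of vertices of any graph violating $\Prop$.
In \Cref{sec:special}, which is not needed for the meta-theorem, we sharpen this bound and recover the six concrete hardness results for linear mim-width~$2$ in~\cite[Corollary~13]{OtachiST24}.

\subsection{Previous work}

The shape of our reduction is due to Yannakakis~\cite{LewisY80}: take many copies of a \textsc{Vertex Cover} instance, and put one part of a forbidden graph on each edge and the other part on each vertex.
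The closest later version is that of Komusiewicz~\cite{Komusiewicz18}, who obtains instances of linear size and bounded degree.
He keeps the sequences of component sizes, refines their order to a total order on connected graphs, and then compares forbidden graphs by a second sequence.
Our list of rooted graphs breaks ties between isomorphism types as his total order does, but it is finite and is sorted by size alone.

Belmonte and Vatshelle~\cite{BelmonteV13,Vatshelle12} observed that complements of graphs of bounded degeneracy have small induced matchings across all cuts, and our width bound is an instance of this idea.
Their observation together with~\cite{Komusiewicz18} already gives the two basic problems of the meta-theorem, but that route still depends on the classical choice of the gadget.
From~\cite{OtachiST24} we take two further ideas: large girth excludes induced matchings of size three in the complement, and the disjoint copies make solutions connected and dominating.

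\section{Preliminaries}

Graphs are finite, simple, and undirected.
We write $\ovl{G}$ for the complement of $G$ and $mG$ for the disjoint union of $m$ copies of $G$.
A \emph{rooted graph} is a graph, not necessarily connected, with one distinguished vertex.
To \emph{glue} rooted graphs is to take their disjoint union and identify all the roots into a single root.
Gluing an empty family gives a single vertex.

\subsection{Mim-width}

For $A \subseteq V(G)$, let $\mim_G(A)$ be the largest $q$ for which there are vertices $x_1,\dots,x_q \in A$ and $y_1,\dots,y_q \notin A$ such that $x_ay_b \in E(G)$ exactly when $a=b$.
We call $x_1y_1,\dots,x_qy_q$ an \emph{induced matching across the cut} $A$.

A \emph{branch decomposition} of $G$ is a subcubic tree whose leaves are identified with the vertices of $G$.
Each edge of the tree splits the leaves into two sets $A$ and $V(G)\setminus A$, and the \emph{mim-width} of the decomposition is the largest value of $\mim_G(A)$ over these cuts.
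The decomposition is \emph{linear} if the tree is a caterpillar.
The \emph{linear mim-width} of $G$ is the least mim-width of a linear branch decomposition.
We put
\[
\mu(G)=\max_{A\subseteq V(G)} \mim_G(A).
\]
Every branch decomposition of $G$ has mim-width at most $\mu(G)$.
In particular, this holds for the caterpillar given by an arbitrary ordering of $V(G)$.

\subsection{Graph properties and problems}

A \emph{property} $\Prop$ is a class of graphs closed under isomorphism.
It is \emph{hereditary} if it is closed under taking induced subgraphs, and \emph{nontrivial} if it contains infinitely many graphs and omits infinitely many graphs.
We write $\compProp=\{\ovl{G} : G\in\Prop\}$.

\textsc{Induced $\Prop$ Subgraph} asks for a largest set $Z\subseteq V(G)$ with $G[Z]\in\Prop$, and \textsc{$\Prop$ Vertex Deletion} asks for a smallest set $S\subseteq V(G)$ with $G-S\in\Prop$.
In the \emph{connected variant} of either problem, the solution must also induce a connected subgraph.
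In the \emph{dominating variant}, every vertex outside the solution must have a neighbor in it.

The only external result needed for our theorems is the following.

\begin{proposition}[Poljak~\cite{Poljak74}]\label{prop:vc}
\textsc{Vertex Cover} is NP-hard on graphs with no cycle of length at most~$6$.
\end{proposition}

Indeed, subdividing every edge twice triples the length of every cycle and raises the minimum size of a vertex cover by exactly the original number of edges.

\section{NP-hardness}

\subsection{General case}\label{sec:general}

\begin{theorem}\label{the:main}
Let $\Prop$ be a nontrivial hereditary property containing all complete graphs.
Fix any graph $X\notin\Prop$ and put $w=|V(X)|$.
Then \textsc{Induced $\Prop$ Subgraph}, \textsc{$\Prop$ Vertex Deletion}, and their connected and dominating variants are NP-hard on graphs $G$ with $\mu(G)\le w$.
In particular, they are NP-hard on graphs of linear mim-width at most $w$, even when a linear branch decomposition of mim-width at most $w$ is part of the input.
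\end{theorem}

We work with $\compProp$, which is hereditary, contains all edgeless graphs, and omits $\ovl{X}$.
Note that $w\ge2$.

First, we choose the gadget.
Let $R_1,\dots,R_r$ be all nonempty induced subgraphs of $\ovl{X}$, each with every possible choice of root, listed in nondecreasing order of the number of vertices.
Let $F(i,t,m)$ be the rooted graph obtained by gluing
\[
t \text{ copies of } R_i \quad\text{and}\quad m \text{ copies of each of } R_1,\dots,R_{i-1}.
\]
Call a pair $(i,t)$ with $1\le i\le r$ and $t\ge0$ \emph{bad} if $mF(i,t,m)\notin\compProp$ for some $m\ge1$.
The pair $(r,1)$ is bad because $R_r$ is $\ovl{X}$ with a root.
Fix a bad pair $(i,t)$ with $i$ smallest and, subject to this, $t$ smallest, and fix a corresponding $m$.
These numbers are constants that depend only on $\Prop$ and $X$.

The graph $R=R_i$ has at least two vertices, since otherwise $mF(i,t,m)$ would be edgeless.
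In particular, $i\ge2$.
Moreover, $t\ge1$, since $F(i,0,m)=F(i-1,m,m)$ and $(i-1,m)$ is not bad.
Put $F=F(i,t,m)$ and $F'=F(i,t-1,m)$, so that gluing $F'$ and $R$ gives $F$.
By our choice,
\begin{equation}\label{eq:choice}
mF\notin\compProp, \qquad\text{whereas}\qquad MF(i,t-1,M)\in\compProp \quad\text{for every } M\ge1.
\end{equation}
Let $c$ be the root of $R$ and let $d$ be any other vertex of $R$.

Next, we describe the reduction.
Let $(H,k)$ be an instance of \textsc{Vertex Cover} as in \Cref{prop:vc}, and let $n=|V(H)|$.
The instance is trivial unless $1\le k<n$, which we assume.
Orient the edges of $H$ arbitrarily.
Starting from the vertex set $V(H)$ with no edges, build a graph $J$ as follows:
\begin{itemize}
\item for each vertex $v$, add a copy $F'_v$ of $F'$ whose root is $v$;
\item for each arc $(u,v)$, add a copy $R_{uv}$ of $R$ in which $c=u$ and $d=v$.
\end{itemize}
We call the vertices of $H$ \emph{original}.
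All other vertices of the added copies are \emph{new} and pairwise distinct.
Finally, put
\[
N=m(k+1), \qquad H'=NJ, \qquad G=\ovl{H'}.
\]
This takes polynomial time.
The next two lemmas show that the reduction is correct, and the third bounds the width.

\begin{lemma}\label{lem:yes}
If $C$ is a vertex cover of $H$, then $N(J-C)\in\compProp$.
\end{lemma}

\begin{proof}
For each arc $(u,v)$, choose an end that lies in $C$, and delete the edges of $R_{uv}$ incident with that end.
The resulting graph $J^*$ satisfies $J^*-C=J-C$.
Without the chosen end, and rooted at the other end, $R_{uv}$ is a rooted induced subgraph of $\ovl{X}$ with fewer vertices than $R$.
It is therefore a copy of one of $R_1,\dots,R_{i-1}$.

Thus $J^*$ is a disjoint union of $n$ graphs, one for each original vertex $v$, each obtained by gluing $F'_v$ and fewer than $n$ copies of graphs among $R_1,\dots,R_{i-1}$.
For $M=m+Nn$, each of these is an induced subgraph of $F(i,t-1,M)$.
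Hence $N(J-C)$ is an induced subgraph of $MF(i,t-1,M)$, which belongs to $\compProp$ by~\eqref{eq:choice}.
\end{proof}

\begin{lemma}\label{lem:no}
If $H'-S\in\compProp$ and $|S|\le Nk$, then $H$ has a vertex cover of size at most $k$.
\end{lemma}

\begin{proof}
At most $Nk/(k+1)=mk$ copies of $J$ contain more than $k$ vertices of $S$, so at least $m$ copies contain at most $k$.
Since $mF\notin\compProp$, one of these copies has no induced $F$ after the deletion.
That is, there is a set $S'\subseteq V(J)$ with $|S'|\le k$ such that $J-S'$ has no induced $F$.

Map every vertex of $F'_v$ to $v$ and every new vertex of $R_{uv}$ to $u$, and let $C$ be the image of $S'$.
For an arc $(u,v)$, the set $V(F'_u)\cup V(R_{uv})$ induces $F$ in $J$, because every other added copy has at most one vertex in this set.
So the set meets $S'$, and hence $u\in C$ or $v\in C$.
Thus $C$ is a vertex cover with $|C|\le k$.
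\end{proof}

\begin{lemma}\label{lem:width}
We have $\mu(G)\le w$.
\end{lemma}

\begin{proof}
Let $x_1y_1,\dots,x_qy_q$ be an induced matching across a cut of $G$.
As $w\ge2$, we may assume that $q\ge3$.
In $H'$, the vertex $x_a$ is adjacent to $y_b$ whenever $a\ne b$, so $x_1y_2x_3y_1x_2y_3$ is a $6$-cycle.
The original vertices of $J$ induce a subgraph of $H$, which has no $6$-cycle, so some vertex of this cycle is new.
That vertex has at least $q-1$ neighbors in $H'$.
On the other hand, a new vertex and all its neighbors lie in one copy of some $R_j$, so it has at most $w-1$ neighbors.
Hence $q\le w$.
\end{proof}

\begin{proof}[Proof of \Cref{the:main}]
Use the threshold $Nk$ for the deletion problems and $|V(G)|-Nk$ for the induced subgraph problems.
Note that $G-S\in\Prop$ if and only if $H'-S\in\compProp$.
A solution to any of the six problems that meets its threshold therefore gives a vertex cover of $H$ of size at most $k$, by \Cref{lem:no}.

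Conversely, suppose that $H$ has such a cover, and enlarge it to a cover $C$ of size exactly $k$.
Let $S$ be the union of the $N$ copies of $C$.
Then $|S|=Nk$, and $G-S\in\Prop$ by \Cref{lem:yes}.
As $1\le k<n$, both $S$ and $V(G)\setminus S$ meet all $N\ge2$ copies of $J$.
Vertices in different copies are adjacent in $G$, so both sets are connected and dominating.
Thus all six problems have a solution that meets the threshold.
By \Cref{lem:width}, any ordering of $V(G)$ supplies the required decomposition.
\end{proof}

\subsection{Special cases}\label{sec:special}

A closer look at the same graph $G$ gives a smaller width.

\begin{theorem}\label{the:sharp}
\Cref{the:main} also holds with $w=\max\{2,\mu(X)\}$.
\end{theorem}

\begin{proof}
Call each $R_{uv}$, and each of the copies of $R_1,\dots,R_i$ glued to form an $F'_v$, a \emph{piece} of $H'$.
Two pieces share at most one vertex, and a shared vertex is original.
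Hence every edge lies in exactly one piece, and every piece is an induced subgraph of $H'$.

We claim that every $6$-cycle of $H'$ lies in one piece.
Otherwise, the cycle passes from one piece to another at two or more original vertices.
Two consecutive such vertices lie in a common piece, so they are adjacent in $H$.
If there are exactly two of them, then two pieces share two vertices.
If there are more, then they form a cycle of length at most~$6$ in $H$.
Both cases are impossible, which proves the claim.

Now let $x_1y_1,\dots,x_qy_q$, with $q\ge3$, be an induced matching across a cut of $G$.
For each $a\ge3$, the $6$-cycle $x_1y_2x_ay_1x_2y_a$ of $H'$ lies in one piece.
This piece contains $x_1$ and $x_2$, so it is the same for all $a$.
Its vertices induce in $G$ a copy of an induced subgraph of $X$, and therefore $q\le\mu(X)$.
\end{proof}

Recall that a \emph{cluster graph} is a disjoint union of complete graphs.
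A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.
It is \emph{polar} if they can be partitioned into two sets that induce a cluster graph and the complement of a cluster graph.

\begin{corollary}[\cite{OtachiST24}]
Let $\Prop$ be the class of complete, cluster, $\ovl{P_3}$-free, $\ovl{K_3}$-free, split, or polar graphs.
Then \Cref{the:main} holds with $w=2$.
\end{corollary}

\begin{proof}
By \Cref{the:sharp}, it suffices to find $X\notin\Prop$ with $\mu(X)\le2$, and this inequality holds whenever $\ovl{X}$ has no $6$-cycle.
For the first five classes, take $2K_1$, $P_3$, $\ovl{P_3}$, $\ovl{K_3}$, and $C_4$, respectively.

The class of polar graphs is closed under complementation, so it suffices to give a non-polar graph with no $6$-cycle.
Take the disjoint union of $P_3$ and the wheel consisting of a $C_4$ and a hub adjacent to all of it.
Suppose that it has a polar partition $(S_1,S_2)$, where $S_1$ induces a cluster graph.
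Neither component is a cluster graph, so $S_2$ meets both.
The complement of a cluster graph is connected or edgeless, so $S_2$ is independent.
If the hub is in $S_2$, then $S_1$ contains the $C_4$, which is impossible.
If the hub is in $S_1$, then the wheel meets $S_1$ in a clique, so the $C_4$ is split, which is also impossible.
\end{proof}

\section{Concluding remarks}

The constant in \Cref{the:main} has to depend on $\Prop$, since $\Prop$ may be the class of graphs of linear mim-width at most any prescribed value.
In terms of $\mu$, the bound of \Cref{the:sharp} is exact.
Let $q\ge2$, and let $\Prop$ be hereditary and contain all complete graphs.
If $\Prop$ contains every graph with $\mu\le q$, then \textsc{Induced $\Prop$ Subgraph} is trivial on these graphs, and otherwise it is NP-hard on them.
We leave open whether the same dichotomy holds when $\mu$ is replaced by linear mim-width.

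\end{document}
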